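\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\title{Sorting Signed Permutations by Reversals in Polylogarithmic Depth,\\ and in Linear Time on Long Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortest sequence of reversals sorting a signed permutation on $n$ elements can be found in
$\Oh(n\log^2 n/\log\log n)$ time by the algorithm of Dudek, Gawrychowski, and Starikovskaya [SOSA'24], and in
$\Oh(n\log n)$ time by that of Swenson [arXiv'24]. Both perform the reversals one by one. We show how to jump
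to any point of a shortest sequence in $\Oh(n)$ time. This gives a parallel algorithm with $\Oh(n\log n)$ expected
work and $\Oh(\log^2 n\log\log n)$ depth. It also gives a deterministic sequential algorithm that, on a word RAM
with $w$-bit words, takes $o(n\log n)$ time for $w\ge\log^{2+\eps}n$ and optimal $\Oh(n)$ time for
$w\ge\log^{3+\eps}n$. With polynomial work we achieve depth $\Oh(\log n)$, which is optimal up to a factor of
$\Oh(\log\log n)$.
\end{abstract}

\section{Introduction}

Chromosomes of related species often carry the same genes in a different order and orientation. The difference is
described by a signed permutation $\pi$ of $\{1,\ldots,n\}$. A reversal inverts the order and the signs within a
segment, and the distance $d(\pi)$ is the least number of reversals that turn $\pi$ into the identity. We study the
problem of constructing such a shortest sequence.

Hannenhalli and Pevzner~\cite{HP} proved that the problem is solvable in polynomial time, and Kaplan, Shamir, and
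Tarjan~\cite{KST} solved it in $\Oh(n^2)$ time. Tannier, Bergeron, and Sagot~\cite{TBS} reached
$\Oh(n^{3/2}\sqrt{\log n})$ by combining a data structure of Kaplan and Verbin~\cite{KV} with a backtracking scheme,
which applies reversals greedily and, when stuck, undoes some of them to insert others. Dudek, Gawrychowski, and
Starikovskaya~\cite{DGS} implemented this scheme in $\Oh(n\log^2n/\log\log n)$ time using dynamic connectivity.
Swenson~\cite{Swenson} then implemented it in $\Oh(n\log n)$ time, which is the best bound that we are aware of.

The number $d(\pi)$ alone can be computed in linear time~\cite{BMY}. The backtracking scheme, however, runs through a
chain of up to $\Theta(n)$ dependent steps, and may revise the beginning of its sequence at the very end. The only
parallel algorithm that we know of takes $\Oh(n\log n)$ time on $n$ processors~\cite{KV}. To our knowledge, the problem
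was not known to be in NC.

\paragraph{Our result.}
We replace backtracking by divide and conquer. Each reversal is reported as an interval of positions in the permutation
to which it is applied.

\begin{theorem}\label{thm:main}
Let $\pi$ be a signed permutation on $n$ elements, let $d=d(\pi)$, and fix $\eps>0$.
\begin{enumerate}
\item[(a)] A shortest sorting sequence can be found on a CRCW PRAM in $\Oh(\log^2n\log\log n)$ depth and
$\Oh(n+d\log d)$ expected work. The output is always correct. A deterministic version has the same depth and
$\Oh(\log\log n)$ times more work.
\item[(b)] A shortest sorting sequence can be found deterministically on a word RAM with $w=\Omega(\log n)$ bits per
word in time
\[\Oh\bigl(n+\min\{d\log d,\ n\log^{3+\eps}n/w\}\bigr).\]
\item[(c)] There is a shortest sorting sequence $\rho_1,\ldots,\rho_d$, depending only on $\pi$, with the following
property. Given $\pi$, $i$ and $k\le d-i$, the permutation $\pi\cdot\rho_1\cdots\rho_i$ and the reversals
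$\rho_{i+1},\ldots,\rho_{i+k}$ can be found deterministically in $\Oh(n+k\log(k+1))$ time, for any $w=\Omega(\log n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:depth}
A shortest sorting sequence can be found deterministically on a CRCW PRAM with polynomially many processors in
$\Oh(\log n)$ depth. Depth $\Omega(\log n/\log\log n)$ is necessary.
\end{theorem}

One case is not improved. For producing the whole sequence on one processor with $\Theta(\log n)$-bit words, our
worst-case bound only matches that of Swenson. Whether linear time is possible there remains open.

\paragraph{Our method.}
Sorting by reversals is known to correspond to Gaussian elimination with diagonal pivots in a symmetric binary
matrix $A$~\cite{CD,Brijder}. After making $A$ nonsingular, we look for a set $X$ of pivots that can be used before all
the others. It suffices that the submatrix of $A$ on $X$ and the submatrix of $A^{-1}$ on the complement of $X$ are
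nonsingular and that, viewed as graphs, they have a loop in every component. Either half of this condition is easy to
meet. Our main step is to meet both, with a constant fraction of the pivots on each side. The key observation concerns
a graph search in which every node is attached to its earliest neighbor: among the pivots that can be withdrawn without
losing nonsingularity, the one visited last is not needed to connect any other node to a loop. All matrices are stored
as chord diagrams of linear size, and everything reduces to standard tasks such as list ranking and spanning forests.

\section{Preliminaries}

This section recalls the required theory and ends with Theorem~\ref{thm:interface}, a short list of operations in terms
of which the algorithms are stated. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

\paragraph{Elementary steps.}
An \emph{elementary step of size $N$} acts on arrays of $\Oh(N)$ records of $\Oh(\log n)$ bits. It is one of the
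following: arithmetic on each record; reading or writing at given addresses; (segmented) prefix sums or minima; sorting
by integer keys of magnitude $\Oh(N)$, with ties broken arbitrarily; list ranking; a batch of range minimum queries;
finding a spanning forest of a graph of size $\Oh(N)$. Using Euler tours, $\Oh(1)$ steps suffice to root a forest,
number it in preorder, or find all ancestors of a set of nodes.

Sequentially, a step takes $\Oh(N)$ time. On an arbitrary-write CRCW PRAM it takes $\Oh(\log N)$ depth, either with
$\Oh(N)$ work and high probability~\cite{JaJa,RajReif,HZ}, or deterministically with $\Oh(N\log\log N)$
work~\cite{Bhatt,CV91}. If we switch to the deterministic version whenever the randomized one exceeds its budget, the
depth bound always holds and the expected work is $\Oh(N)$. Appendix~\ref{app:packed} derives the following bound from
known techniques.

\begin{lemma}\label{lem:packed}
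Fix $\eps>0$ and let $w\le\log^4n$. If records are packed $\Theta(w/\log n)$ to a word, an elementary step of size
$\Oh(n)$ takes $\Oh(n\log^{2+\eps}n/w)$ deterministic time.
\end{lemma}

We call a procedure \emph{light} if it performs $\Oh(\log\log n)$ elementary steps whose total size is linear in the
size of its input.

\paragraph{Permutations.}
Frame $\pi$ by $+0$ and $+(n+1)$, which are never moved. Replace each inner element $+i$ by the points $i^-,i^+$, each
element $-i$ by $i^+,i^-$, and the frame by $0^+$ and $(n+1)^-$. A \emph{gap} is a pair of consecutive points of
different elements. For $0\le i\le n$, the \emph{arc} $v_i$ joins $i^+$ and $(i+1)^-$. It is \emph{black} if $i$ and
$i+1$ have opposite signs, and \emph{white} otherwise. A gap that is also an arc is an \emph{adjacency}. The
\emph{overlap graph} $OV(\pi)$ has the arcs as nodes, and two arcs are adjacent if their endpoints alternate.

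In a graph with black and white nodes, \emph{toggling} a black node $v$ complements all edges and colors in the closed
neighborhood of $v$. A sequence of nodes is \emph{valid} if they can be toggled in this order. For a black arc
$v=\{p,q\}$ there is a reversal $\rho(v)$ that replaces the gaps $\{p,p'\},\{q,q'\}$ by $\{p,q\},\{p',q'\}$.

\begin{theorem}[\cite{HP,KST,TBS}]\label{thm:HP}
Toggling a black node $v$ of $OV(\pi)$ gives $OV(\pi\cdot\rho(v))$. If a valid sequence leaves only isolated white
nodes, then its reversals form a shortest sorting sequence for $\pi$.
\end{theorem}

\begin{lemma}\label{lem:apply}
The permutation reached by a valid sequence depends only on the set $X$ of its nodes. It can be computed from $X$ by
$\Oh(1)$ elementary steps of size $\Oh(n)$.
\end{lemma}
\begin{proof}
Consider the maximal paths that alternate between gaps of $\pi$ and arcs of $X$. By induction on $|X|$, the new gaps
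are the arcs of $X$ together with the pairs of ends of these paths. Having found them, we rank the path from $0^+$ that
alternates between new gaps and pairs $\{i^-,i^+\}$.
\end{proof}

A connected component is \emph{white} if all its nodes are white, and \emph{black} otherwise. It is \emph{bad} if it is
white and has at least two nodes. Bad components can be eliminated in linear time~\cite{KST,BMY}.
Appendix~\ref{app:hurdles} puts this procedure into the following form.

\begin{lemma}\label{lem:hurdles}
With $\Oh(1)$ elementary steps of size $\Oh(n)$ we can find a sequence of $t$ reversals that turns $\pi$ into a
permutation $\pi'$ without bad components and with $d(\pi')=d(\pi)-t$. At the same cost we can find the permutation
reached after any given number of these reversals.
\end{lemma}

\paragraph{Matrices.}
We identify a graph with its symmetric adjacency matrix $M$ over $\mathbb F_2$, where $M_{vv}=1$ if and only if $v$ is
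black. We call $M$ \emph{rooted} if all its components are black. The principal submatrix on $X$ is $M[X]$, and $\nu$
denotes nullity. If $M[X]$ is nonsingular and $Y$ is the complement of $X$, then
$M/X=M[Y]+M[Y,X]\,M[X]^{-1}M[X,Y]$ is the Schur complement. The empty matrix is nonsingular and rooted.

Toggling $v$ isolates it and leaves $M/\{v\}$ on the other nodes. Hence a sequence of distinct nodes is valid exactly
when $M[X]$ is nonsingular for each of its prefixes $X$, and after such a prefix the remaining nodes induce $M/X$
(see~\cite{CD}).

\begin{fact}\label{fact:la}
Let $M$ be a symmetric binary matrix on a set $V$.
\begin{enumerate}
\item[(a)] If the rows in $R$ are a basis of the row space, then $M[R]$ is nonsingular and $M/R=0$.
\item[(b)] Let $M$ be nonsingular and $Y=V\setminus X$. Then $\nu(M[X])=\nu(M^{-1}[Y])$. If this is zero, then
$M/X=(M^{-1}[Y])^{-1}$.
\item[(c)] If $M$ is nonsingular, then $M\diag(M^{-1})=\diag(M)$. Moreover, $M$ and $M^{-1}$ have the same
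components, and each component has the same color in both.
\item[(d)] Let $J$ be disjoint from $X$, with $|J|=\nu(M[X])$ and $M[X\cup J]$ nonsingular. Then every $j\in J$ has a
neighbor in $X$, and $M[(X\cup J)-j]$ is singular.
\item[(e)] Let $M[U]$ be nonsingular with zero diagonal, and let at most one node outside $U$ have a neighbor in $U$.
Then $M/U=M[V\setminus U]$.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a) and (b) are standard. Every symmetric binary matrix $N$ satisfies $y^TNy=\diag(N)^Ty$. Taking $N=M^{-1}$ and
letting $y$ range over the columns of $M$ gives the identity in (c). The rest of (c) follows, because a block diagonal
matrix is inverted block by block. For (d), the rows in $X$ have rank at most $\rank M[X]+|J|-1<|X|$ on the columns
$(X\cup J)-j$, whereas they are independent on the columns $X\cup J$. In (e), only one entry can change, and it changes
by a term $b^TM[U]^{-1}b$. This term vanishes, since $M[U]^{-1}$ has zero diagonal by (c).
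\end{proof}

\begin{definition}
A \emph{search order} is a linear order of the nodes in which every node but the first of its component has an earlier
neighbor, and the first node of each black component is black. The \emph{parent} of a node that is not first in its
component is its earliest neighbor.
\end{definition}

A \emph{diagram} is a set of black and white chords of a circle with distinct endpoints, stored as the sequence of these
endpoints. It represents the graph in which crossing chords are adjacent. For example, the arcs of $\pi$ form a diagram
of $OV(\pi)$. The next theorem is proved in Appendix~\ref{app:interface}.

\begin{theorem}\label{thm:interface}
Given a diagram of a matrix $M$, each of the operations 1--3 takes $\Oh(1)$ elementary steps of linear size, and
operation 4 is light.
\begin{enumerate}
\item Given $X$, compute the rank of the rows in $X$ and a diagram of $M[X]$. If $M[X]$ is nonsingular, also compute
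diagrams of $M[X]^{-1}$ and $M/X$.
\item Compute the components, a search order and the parents. Find all neighbors of a given connected set.
\item Given $X$ and $F$ such that $M[X\triangle Z]$ is nonsingular for some $Z\subseteq F$, find $J\subseteq F$ such
that $|J|=\nu(M[X])$ and $M[X\triangle J]$ is nonsingular.
\item Given distinct nodes $s_1,\ldots,s_\ell$, let $\mu(t)$ be the size of the largest component left after deleting
$s_1,\ldots,s_t$. Given $\theta$ with $\mu(0)>\theta\ge\mu(\ell)$, find $t$ with $\mu(t)>\theta\ge\mu(t+1)$. Do the same
when $\mu(t)$ is instead the total size of the black components left.
\end{enumerate}
\end{theorem}

\section{Faster algorithms for sorting signed permutations}

Both of our algorithms rest on the following properties of parents.

\begin{lemma}\label{lem:parent}
Fix a search order of $M$.
\begin{enumerate}
\item[(a)] If $v$ is the last node in the support of a vector $x$, and $v$ is the parent of $u$, then $(Mx)_u=1$.
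\item[(b)] Let $z$ lie in a black component. Start at $z$ and move to the parent as long as the current node is white.
The visited nodes, read backwards, form a valid sequence ending in $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), we have $x_u=0$, and $v$ is the only neighbor of $u$ in the support of $x$. In (b), the sequence is an induced
path, since no node has a neighbor before its parent. Only its first node is black, and toggling that node leaves a
shorter path of the same kind.
\end{proof}

\begin{lemma}\label{lem:basis}
Given a diagram of $M$, a constant number of operations 1--3 yields a set $R$ of size $\rank M$ such that $M[R]$ is
nonsingular and, for each component $K$ with at least two nodes, $M[R\cap K]$ is nonempty, connected, and of the same
color as $K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parent}(a), the rows of the parents are linearly independent, so they extend to a basis. By
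Fact~\ref{fact:la}(a), we may apply operation 3 with $X$ the set of all nodes and $F$ the set of nodes that are not
parents. Let $R$ be the complement of $J$. It contains all parents, so every node of $R\cap K$ is connected within $R$
to the first node of $K$, which is itself a parent.
\end{proof}

Suppose that $\pi$ has no bad components, and apply Lemma~\ref{lem:basis} to $OV(\pi)$. The resulting submatrix is
nonsingular and rooted. By Fact~\ref{fact:la}(a) and Theorem~\ref{thm:HP}, every valid ordering of all its nodes gives a
shortest sorting sequence. Accordingly, from now on
\begin{center}
$A$ is a nonsingular rooted matrix on a set $V$ of $m$ nodes, given by a diagram, and $B=A^{-1}$.
\end{center}
By Fact~\ref{fact:la}(c), $B$ is rooted too. We begin with the simpler algorithm, which ignores work.

\begin{lemma}\label{lem:order}
The set $V$ has a valid ordering, and one can be found in $\Oh(\log m)$ depth with polynomial work.
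\end{lemma}
\begin{proof}
Let $X_t$ consist of the first $t$ nodes of a search order. Let $S_t\subseteq X_t$ consist of the nodes whose row in
$A[X_t]$ is not spanned by the earlier rows. Then $A[S_t]$ is nonsingular by Fact~\ref{fact:la}(a), and $S_m=V$. Adding
a column preserves independence, so $S_{t-1}\subseteq S_t$. Adding a row and a column raises the rank by at most two, so
$U_t=S_t\setminus S_{t-1}$ has at most two nodes. The parent of a node $u\in X_t$ belongs to $S_t$, since its row is
the first with a one in column $u$. Hence $A[S_t]$ is rooted, and so is $B_t=A[S_t]^{-1}$.

We turn a valid ordering $L$ of $S_{t-1}$ into one of $S_t$, assuming $U_t\neq\emptyset$. The matrix $A[S_t]/S_{t-1}$
is nonsingular. If it has a black node, we append that node to $L$, followed by the other node of $U_t$ if there is one.

Otherwise, its inverse $B_t[U_t]$ is an edge between two white nodes. As $B_t$ is rooted, some node of $L$ has a
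$B_t$-neighbor in $U_t$. Let $v$ be the last such node, and write $L=L_1,v,L_2$. Let $u$ be the earliest $B_t$-neighbor
of $v$ in $U_t$, and let $u'$ be the other node of $U_t$. We claim that
\[L_1,u',u,v,L_2\]
is valid. By Fact~\ref{fact:la}(b), we need $B_t[Z]$ to be nonsingular for every suffix $Z$. If $Z$ contains $U_t$, this
follows from the validity of $L$. If $Z$ is a suffix of $v,L_2$, then $B_t[Z\cup U_t]$ is nonsingular for the same
reason, and hence so is $B_t[Z]$ by Fact~\ref{fact:la}(e). In the remaining suffix $u,v,L_2$, the node $u$ is white and
has $v$ as its only neighbor, so the determinant equals $\det B_t[L_2]=1$.

It remains to perform all insertions at once. Put a sentinel $\star$ at the end of the list. In the first case above,
call $\star$ the only \emph{anchor} of $U_t$. In the second case, the anchors are the $B_t$-neighbors of $U_t$ in
$S_{t-1}$. In both cases, $U_t$ is inserted just before its last anchor, in an order determined by that anchor. All sets
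$S_t$, anchors and orders can be computed independently by operations 1 and 2.

Form an acyclic digraph with an edge from every anchor of $U_t$ to every node of $U_t$. Rank the edges leaving a node $v$
by decreasing $t$, and for equal $t$ in the reverse of the order that $v$ determines. Compare paths from $\star$
lexicographically, with a path preceding its extensions, and let $\lambda(u)$ be the first path to $u$. We claim that
the reversed list is always sorted by $\lambda$. Adding $U_t$ creates no paths to old nodes, and the new edges precede
all old ones. So if $v$ is the anchor with the smallest $\lambda(v)$, the first paths to the nodes of $U_t$ extend
$\lambda(v)$ by one edge, and no old path lies between them and $\lambda(v)$. This agrees with the insertion rule.

Finally, we compute the transitive closure by $\Oh(\log m)$ Boolean squarings, each of constant depth. The path
$\lambda(u)$ always takes the first edge after which $u$ is still reachable, so pointer jumping finds it. We then
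compare all pairs of paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Apply Lemmas~\ref{lem:hurdles}, \ref{lem:basis} and~\ref{lem:order}. Then use Lemma~\ref{lem:apply} on all prefixes in
parallel to read off the intervals. For the lower bound, the distance of $(\pm1,2,\pm3,4,\ldots)$ is its number of minus
signs: each minus sign destroys two adjacencies, and a reversal creates at most two. The length of the output therefore
reveals the parity of $\Theta(n)$ bits, which requires depth $\Omega(\log n/\log\log n)$ with polynomially many
processors~\cite{BH}.
\end{proof}

To save work, we now compute a single prefix of a valid ordering, and only as a set. If $A[X]$ is nonsingular, we call
the components of $A/X$ the \emph{pieces} of $X$. By Fact~\ref{fact:la}(b,c), they are also the components of
$B[V\setminus X]$, with the same colors. We use both descriptions freely.

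\begin{definition}
A set $X\subseteq V$ is \emph{playable} if $A[X]$ is nonsingular and rooted. It is a \emph{cut} if, in addition, all its
pieces are black. For playable $X$, let $\overline X$ be the union of $X$ and its white pieces.
\end{definition}

Applying Lemma~\ref{lem:order} to $A[X]$ and to $A/X$ shows that every cut $X$ is a prefix of some valid ordering of
$V$. The next two lemmas produce cuts. The second is a version, for unordered sets, of the insertion step of Tannier,
Bergeron, and Sagot~\cite{TBS}.

\begin{lemma}\label{lem:absorb}
If $X$ is playable and $U$ is a union of pieces of $X$, then $X\cup U$ is playable, and its pieces are the remaining
pieces of $X$. In particular, $\overline X$ is a cut.
\end{lemma}
\begin{proof}
The matrix $(A/X)[U]$ is a diagonal block of the nonsingular block diagonal matrix $A/X$. This gives everything except
rootedness. A white component $K$ of $A[X\cup U]$ is disjoint from $X$, because $A[X]$ is rooted. It has no edges to
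$X$, so its rows are the same in $A/X$ as in $A$. Thus it has no edges leaving $X\cup U$ either, and it is a white
component of $A$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $P$ be a cut, $v$ a black node of $A/P$, and $U$ a union of white pieces of $P+v$. Then $(A/P)[U]$ is rooted and
$P\cup U$ is a cut.
\end{lemma}
\begin{proof}
Suppose that $K$ is a white component of $(A/P)[U]$. Its nodes are white both before and after $v$ is toggled in $A/P$.
So they are not adjacent to $v$, and the toggle does not change their rows. After the toggle no edge leaves $U$. Hence
$K$ is a white component of $A/P$, which is impossible. As in the previous proof, a white component of $A[P\cup U]$
would avoid $P$ and keep its rows in $A/P$, so it would be a white component of $(A/P)[U]$. Thus $A[P\cup U]$ is rooted.

Let $Y=V\setminus P$. In $B[Y]$, the set $U$ induces a nonsingular matrix with zero diagonal, and its only possible
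neighbor is $v$. By Fact~\ref{fact:la}(e), $B[Y\setminus U]$ is nonsingular, and therefore so is $A[P\cup U]$. A simple
path in $B[Y]$ from a node of $Y\setminus U$ to a black node cannot enter $U$, since it would have to pass through $v$
twice. So $B[Y\setminus U]$ is rooted.
\end{proof}

The following lemma is the heart of the algorithm. It places a given piece of $X$ between two cuts, without ordering~$X$.

\begin{lemma}\label{lem:isolate}
Let $D$ be a piece of a playable set $X$. With $\Oh(1)$ elementary steps of size $\Oh(m)$ we can find a set $P$ disjoint
from $D$ such that $P$ and $P\cup D$ are cuts, $(A/P)[D]$ is rooted, and at most one node outside $P\cup D$ has a
$B$-neighbor in $D$.
\end{lemma}
\begin{proof}
If $D$ is black, then $P=\overline X$ works by Lemma~\ref{lem:absorb}. Let $D$ be white, and let $T$ be the set of its
$B$-neighbors outside $D$. Then $T\subseteq X$, and $T\ne\emptyset$ because $B$ is rooted.

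Take a search order of $A[X]$. Let $W_0$ be the smallest superset of $T$ that contains the parent of each of its white
nodes. Then $A[W_0]$ is rooted. As $A[X]$ is nonsingular, operation 3 gives a set $J\subseteq X\setminus W_0$ of size
$\nu(A[W_0])$ such that $A[W]$ is nonsingular for $W=W_0\cup J$.

Consider the vector $\omega=\diag(A[W]^{-1})$, padded with zeros outside $W$. For $u\in W$ we have
$\omega_u=\det A[W-u]$, so by Fact~\ref{fact:la}(d) the support of $\omega$ lies in $W_0$. By Fact~\ref{fact:la}(c),
\begin{equation}\label{eq:omega}
(A\omega)_u=A_{uu}\qquad\text{for all }u\in W.
\end{equation}
Since $W$ contains a black node, $\omega\ne0$. Let $v$ be the last node of its support in the search order.

By Lemma~\ref{lem:parent}(a) and~\eqref{eq:omega}, $v$ is not the parent of any white node of $W$. Consequently,
$A[W_0-v]$ is rooted, and $v\in T$ by the minimality of $W_0$. By Fact~\ref{fact:la}(d), each $j\in J$ has a neighbor in
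$W_0$. If $v$ is its only neighbor there, then $(A\omega)_j=1$, so $j$ is black by~\eqref{eq:omega}. It follows that
$A[W-v]$ is rooted. As $\omega_v=1$, the set $W-v$ is playable.

Let $P=\overline{W-v}$, which is a cut. Because $A[W]$ is nonsingular, $v$ is black in $A/(W-v)$. The piece of $W-v$
containing $v$ is therefore black, and it contains $D$ because $v\in T$. Hence $P$ avoids $D+v$, and $v$ is black in
$A/P$. Finally, $T\subseteq P+v$, so $D$ is a white piece of $P+v$. Lemma~\ref{lem:insert} completes the proof.
\end{proof}

\begin{theorem}\label{thm:cut}
For $m\ge2$, a light procedure finds a cut whose size lies between $m/8$ and $7m/8$.
\end{theorem}
\begin{proof}
Call such a cut \emph{balanced}. By a \emph{ladder} we mean an increasing chain of cuts that starts with fewer than
$m/4$ nodes, ends with at least $m/4$, and grows by at most $m/2$ nodes at a time. Its first member with at least $m/4$
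nodes is balanced, and prefix sums locate it. If all components of $B$ have at most $m/2$ nodes, then adding them one by
one to $\emptyset$ gives a ladder. So assume otherwise.

\emph{Step 1: finding a large piece.}
Let $x_1,\ldots,x_m$ be a search order of $A$. Using operation 4, find the largest $t\le\lceil m/4\rceil$ such that
deleting $I=\{x_1,\ldots,x_t\}$ from $B$ leaves a component $D_0$ with more than $m/2$ nodes. Apply
Lemma~\ref{lem:basis} to $B[V\setminus I]$ to get a set $R$, and let $X=V\setminus R$ and $D=R\cap D_0$.

By Fact~\ref{fact:la}(b), $A[X]$ is nonsingular and $|X\setminus I|=\nu(A[I])\le t$. Since $A[I]$ is rooted,
Fact~\ref{fact:la}(d) shows that $X$ is playable. The set $D$ is a piece of $X$, and
\[|D|\ge|D_0|-t\ge\frac{m+1}2-\frac{m+3}4\ge\frac m8.\]

\emph{Step 2: placing it between two cuts.}
Compute $P$ by Lemma~\ref{lem:isolate}. Suppose that $|D|\le3m/4$. If $|P|\ge m/8$ then $P$ is balanced, and otherwise
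$P\cup D$ is balanced.

We are left with $|D|>3m/4$, which implies $|P|<m/4$ and $t<\lceil m/4\rceil$. Let $z=x_{t+1}$. By the maximality of
$t$, every component of $B[D-z]$ has at most $m/2$ nodes. In particular, $z\in D$.

\emph{Step 3: breaking it up.}
As $(A/P)[D]$ is rooted, Lemma~\ref{lem:parent}(b) gives a sequence $Q$ of nodes of $D$ that is valid in $A/P$ and ends
in $z$. At most one node $v\notin P\cup D$ has a $B$-neighbor in $D$. If $v$ exists, it lies in a black piece of
$P\cup Q$, because it belongs to the rooted graph $B[V\setminus(P\cup D)]$. In that case we use
Lemma~\ref{lem:parent}(b) in $A/(P\cup Q)$ to extend $Q$ to a valid sequence ending in $v$.

Let $s_1,\ldots,s_r$ be the resulting sequence, and let $X_j=P\cup\{s_1,\ldots,s_j\}$. Each $A[X_j]$ is nonsingular, so
$s_j$ is not an isolated white node in it. By induction, each $X_j$ is playable. A piece of $X_r$ is either contained in
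$D-z$ or disjoint from $D$, so it has at most $m/2$ nodes. A toggle never affects a white piece, so every white piece of
$X_j$ is also a white piece of $X_{j+1},\ldots,X_r$. Hence these pieces have at most $m/2$ nodes as well, and
\[P=\overline{X_0}\subseteq\overline{X_1}\subseteq\cdots\subseteq\overline{X_r}.\]

If $|\overline{X_r}|<m/4$, then adding the black pieces of $X_r$ to $\overline{X_r}$ one by one gives a ladder, by
Lemma~\ref{lem:absorb}. Otherwise, note that $m-|\overline{X_j}|$ is the total size of the black components of
$B[V\setminus X_j]$. Operation 4 therefore finds $j$ with $|\overline{X_j}|<m/4\le|\overline{X_{j+1}}|$. Let
$C=\overline{X_j}$. The node $s_{j+1}$ is black in $A/C$. The white pieces $U_1,\ldots,U_q$ of $C+s_{j+1}$ are exactly
the white pieces of $X_{j+1}$ that lie outside $C$. By Lemma~\ref{lem:insert},
\[C,\quad C\cup U_1,\quad\ldots,\quad C\cup U_1\cup\cdots\cup U_q,\quad\overline{X_{j+1}}\]
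is a ladder. Its last step adds only $s_{j+1}$.

Altogether we used a constant number of operations from Theorem~\ref{thm:interface} and of further elementary steps.
\end{proof}

We now return to permutations. Let $d(\pi,\sigma)$ be the reversal distance from $\pi$ to $\sigma$.

\begin{lemma}\label{lem:split}
A light procedure computes $d=d(\pi)$ and, if $d\ge2$, a permutation $\sigma$ and the number $d(\pi,\sigma)$ such that
$d(\pi,\sigma)+d(\sigma)=d$ and $d/10\le d(\pi,\sigma)\le9d/10$.
\end{lemma}
\begin{proof}
Compute $t$ and $\pi'$ by Lemma~\ref{lem:hurdles}, and then the matrix $A$ for $\pi'$. We have $d=t+m$. If $t\ge d/8$,
return the permutation reached after $\lceil d/8\rceil$ of the $t$ reversals. Otherwise $m\ge2$. Find a balanced cut $X$
and apply it to $\pi'$ using Lemma~\ref{lem:apply}. The result is the permutation reached after $t+|X|$ steps of a
shortest sequence, and $d/8\le t+|X|\le t+7(d-t)/8<9d/10$.
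\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{task} is a pair $(\alpha,\beta)$ of permutations to be joined by a shortest sequence. To store it, we rename the
elements so that $\beta$ becomes the identity, contract each maximal run of adjacencies to a single element, and record
how many original elements each element stands for. Contracting an adjacency removes one element and one trivial cycle
and changes no bad component, so it preserves the distance by formula~\eqref{eq:HP} in Appendix~\ref{app:hurdles}. A
shortest sequence for the contracted permutation thus lifts to a shortest sequence for the task. Since a reversal creates
at most two adjacencies, a task of distance $\delta\ge1$ has size $\Oh(\delta)$.

We start with $\pi$ and the identity. A task of distance one is stored as $(0,-1,2)$, and the recorded lengths give the
interval of its reversal. Any larger task is split into $(\alpha,\sigma)$ and $(\sigma,\beta)$ by applying
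Lemma~\ref{lem:split} to its stored form. Renaming and contracting the two new tasks takes $\Oh(1)$ elementary steps.
The recursion tree has $\Oh(\log d)$ levels, and the distances on one level sum to at most $d$. The distances also tell
each task its place in the output.

We run the tasks of a level in lockstep on concatenated arrays, shifting addresses by offsets and taking the constantly
many branches of the procedure in turn. Thus, after $\Oh(1)$ initial steps of size $\Oh(n)$, each level consists of
$\Oh(\log\log n)$ elementary steps of total size $\Oh(d)$. This proves (a), as well as the bound $\Oh(n+d\log d)$ in (b).

For the other bound in (b), we may assume $\eps\le1$ and use at most $\log^4n$ bits of each word. Packing the input and
unpacking the output take $\Oh(n)$ time. In between there are $\Oh(\log n\log\log n)$ elementary steps of size $\Oh(n)$,
to which we apply Lemma~\ref{lem:packed} with $\eps/2$.

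For (c), take the sequence produced by the deterministic sequential algorithm, with each task processed on its own.
Expand only the tasks that contain a requested reversal. Those that also contain other reversals lie on two paths from the
root. Distances decrease geometrically along a path, so these tasks cost $\Oh(n)$ in total. The remaining ones form
complete subtrees with $k$ leaves altogether, and cost $\Oh(k\log(k+1))$. To obtain $\pi\cdot\rho_1\cdots\rho_i$, descend
to a task that begins or ends after $i$ reversals, and undo the contractions and renamings on the way back. This again
costs $\Oh(n)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} S.~Albers and T.~Hagerup. Improved parallel integer sorting without concurrent writing. \emph{Inf. Comput.} 136, 1997.
\bibitem{BMY} D.~A. Bader, B.~M.~E. Moret, and M.~Yan. A linear-time algorithm for computing inversion distance between signed permutations with an experimental study. \emph{J. Comput. Biol.} 8, 2001.
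\bibitem{BH} P.~Beame and J.~H{\aa}stad. Optimal bounds for decision problems on the CRCW PRAM. \emph{J. ACM} 36, 1989.
\bibitem{Bhatt} P.~C.~P. Bhatt, K.~Diks, T.~Hagerup, V.~C. Prasad, T.~Radzik, and S.~Saxena. Improved deterministic parallel integer sorting. \emph{Inf. Comput.} 94, 1991.
\bibitem{Brijder} R.~Brijder. Sorting by reversals and the theory of 4-regular graphs. arXiv:1701.07463, 2017.
\bibitem{CL} M.~Cohn and A.~Lempel. Cycle decomposition by disjoint transpositions. \emph{J. Combin. Theory A} 13, 1972.
\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inf. Control} 70, 1986.
\bibitem{CV91} R.~Cole and U.~Vishkin. Approximate parallel scheduling II: Applications to logarithmic-time optimal parallel graph algorithms. \emph{Inf. Comput.} 92, 1991.
\bibitem{CD} J.~Cooper and J.~Davis. Successful pressing sequences for a bicolored graph and binary matrices. arXiv:1502.07450, 2015.
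\bibitem{DGS} B.~Dudek, P.~Gawrychowski, and T.~Starikovskaya. Sorting signed permutations by reversals in nearly-linear time. \emph{SOSA}, 2024. arXiv:2308.15928.
\bibitem{HZ} S.~Halperin and U.~Zwick. Optimal randomized EREW PRAM algorithms for finding spanning forests. \emph{J. Algorithms} 39, 2001.
\bibitem{HP} S.~Hannenhalli and P.~A. Pevzner. Transforming cabbage into turnip: Polynomial algorithm for sorting signed permutations by reversals. \emph{J. ACM} 46, 1999.
\bibitem{JaJa} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem{KST} H.~Kaplan, R.~Shamir, and R.~E. Tarjan. A faster and simpler algorithm for sorting signed permutations by reversals. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{KV} H.~Kaplan and E.~Verbin. Sorting signed permutations by reversals, revisited. \emph{J. Comput. Syst. Sci.} 70, 2005.
\bibitem{MR} K.~Munagala and A.~Ranade. I/O-complexity of graph algorithms. \emph{SODA}, 1999.
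\bibitem{RajReif} S.~Rajasekaran and J.~H. Reif. Optimal and sublogarithmic time randomized parallel sorting algorithms. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{RamReif} V.~Ramachandran and J.~H. Reif. Planarity testing in parallel. \emph{J. Comput. Syst. Sci.} 49, 1994.
\bibitem{Swenson} K.~M. Swenson. A simple and efficient algorithm for sorting signed permutations by reversals. arXiv:2403.20165, 2024.
\bibitem{TBS} E.~Tannier, A.~Bergeron, and M.-F. Sagot. Advances on sorting by reversals. \emph{Discrete Appl. Math.} 155, 2007.
\bibitem{Traldi} L.~Traldi. Binary nullity, Euler circuits and interlace polynomials. \emph{European J. Combin.} 32, 2011.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:interface}}\label{app:interface}

Let the diagram have a set $V$ of $m$ chords. When we speak of left and right, the circle is opened into a line. We
repeatedly use the following observation.
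\begin{quote}
$(*)$ A chord $u$ outside a connected set $K$ has a neighbor in $K$ if and only if $K$ has endpoints both inside and
outside the interval spanned by $u$.
\end{quote}
It implies that the endpoints of two different components never alternate.

\paragraph{Operations 1 and 3.}
We use the known correspondence between nullities and circuit partitions~\cite{CL,Traldi} (see also~\cite{Brijder}), and
derive the form that we need. The endpoints divide the circle into segments. At an endpoint $p$, the end $p^-$ of one
segment is joined to the beginning $p^+$ of the next. \emph{Switching} a chord $\{p,q\}$ replaces its two \emph{old
joins} $p^-p^+$ and $q^-q^+$ by two \emph{new joins}. These are $p^-q^+$ and $p^+q^-$ if the chord is white, and
$p^-q^-$ and $p^+q^+$ if it is black. After a set of chords is switched, the segments form closed curves.

Consider labelings of the segments by elements of $\mathbb F_2$ such that the four labels at each chord sum to zero. For
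a chord $v$, let $x_v$ be the sum of the two labels at either old join, and $y_v$ the sum at either new join. Every vector
$x$ arises from exactly two labelings. Adding up the changes of label between the endpoints of $v$ shows that $y_v$ is
the sum of $x_u$ over the chords $u$ crossing $v$, plus $x_v$ if $v$ is black. That is, $y=Mx$.

A labeling is constant on each curve obtained by switching $X$ exactly when $y_X=0$ and $x_Y=0$, where
$Y=V\setminus X$. Hence there are $\nu(M[X])+1$ curves. If there is only one, we trace it and regard it as a new
diagram. The endpoints of a chord are its current joins, and its color is chosen so that switching gives its other pair
of joins. This exchanges the roles of $x_v$ and $y_v$ for $v\in X$, so the new matrix $M'$ maps $(y_X,x_Y)$ to
$(x_X,y_Y)$. Therefore $M'[X]=M[X]^{-1}$ and $M'[Y]=M/X$. Diagrams of principal submatrices are obtained by deleting
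chords.

Let $H(X,F)$ be the multigraph whose vertices are the curves obtained by switching $X$, with one edge for each chord of
$F$ between the curves through its two current joins. For operation 3, note that changing the joins of chords in $F$
cannot connect different components of $H(X,F)$. So this graph is connected, and we let $J$ be a spanning tree of it. Then
$|J|=\nu(M[X])$. Changing the joins of the chords of $J$ one at a time merges two curves each time, and leaves one curve.

For ranks, the vectors of $\ker M$ supported in $X$ correspond to the labelings that are constant on each component of
$H(V,V\setminus X)$. If there are $c$ components, the rows in $X$ thus have rank $|X|-c+1$.

\paragraph{Operation 2.}
We sparsify the graph by an idea from parallel planarity testing~\cite{RamReif}. Among the chords that cross $u$ and
extend to its left, let $L(u)$ be the one extending farthest, if there is any. Define $R(u)$ symmetrically. Range
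minimum and maximum queries find these chords. We claim that the edges $\{u,L(u)\}$ and $\{u,R(u)\}$ give the same
components as $M$.

If not, choose chords $u=(a,b)$ and $v=(c,e)$ with $a<c<b<e$ in different components of the sparse graph, with $a$
smallest. Then $L(v)=(a',b')$ differs from $u$, so $a'<a$ and $c<b'<e$. If $b'<b$, then $L(v)$ crosses $u$. Otherwise
it crosses $R(u)$, which starts in $(a,b)$ and ends at or after $e$. Both cases contradict the choice of $a$.

Compute a spanning forest of the sparse graph, and root each tree at a black node if it has one. List the trees by their
leftmost endpoints, each in preorder. This is a search order. Label every endpoint by the position of its chord in the
order. Let $u$ be a node of a component $K$, other than the first. Let $i$ be the smallest label strictly inside $u$, and
let $o$ be the smallest label strictly outside $u$ but within the span of $K$. Other components with an endpoint in this
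span come after $K$, and $u$ has an earlier neighbor. So both labels belong to chords of $K$ that precede $u$. Every
prefix of $K$ is connected, so by $(*)$ the parent of $u$ is at position $\max\{i,o\}$. Finally, $(*)$ and prefix sums
give the neighbors of any connected set.

\paragraph{Operation 4.}
Both versions of $\mu$ are non-increasing. We maintain $a<b$ with $\mu(a)>\theta\ge\mu(b)$, and let $s=b-a$. The chords
$s_1,\ldots,s_a$ are deleted, $s_{a+1},\ldots,s_b$ are \emph{open}, and the others are \emph{fixed}. For $a\le t\le b$,
the test $\mu(t)>\theta$ needs only the total size of the black components and the sizes of the components containing an
open chord. Indeed, in the first version a component without open chords has size at most $\mu(b)\le\theta$. We preserve
these quantities in a weighted diagram with $\Oh(s)$ chords and a counter for discarded black weight.

The diagram is compressed as follows. The open endpoints divide the line into $2s+1$ intervals. The \emph{trace} of a
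component of the fixed chords is the set of intervals containing its endpoints. By $(*)$, the trace determines its open
neighbors.
\begin{itemize}
\item Discard the components whose trace is a single interval, adding the weights of the black ones to the counter.
\item Among the components with the same color and the same two-element trace, keep one and give it their total weight.
\item For each remaining component, keep one endpoint in each interval of its trace, say $p_1<\cdots<p_k$. Replace it by
the connected chain of chords running from just left of $p_i$ to just right of $p_{i+1}$. The first of these chords
receives the color and the weight of the component. The others are white and have weight zero.
\end{itemize}
None of these changes affects the required quantities. After the first one, the endpoints of a component within an
interval are consecutive, and so are the components with a given two-element trace. Hence compression takes $\Oh(1)$
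elementary steps. The incidence graph between intervals and components is planar. By Euler's formula, there are $\Oh(s)$
different two-element traces, and the larger traces have total size $\Oh(s)$. So $\Oh(s)$ chords remain.

In one round, we divide $[a,b]$ into $K=\lceil\sqrt{m/s}\,\rceil+1$ nearly equal parts, test all division points on
separate copies of the diagram, keep the correct part, and compress. This takes $\Oh(1)$ steps of size
$\Oh(Ks)=\Oh(\sqrt{ms})$ and replaces $s$ by at most $\lceil s/K\rceil$. Thus $s$ decreases at least geometrically, and
the sizes sum to $\Oh(m)$. After $\Oh(1)$ rounds, $m/s$ grows doubly exponentially, so we reach $s=1$ within
$\Oh(\log\log m)$ rounds. \qed

\section{Proof of Lemma~\ref{lem:hurdles}}\label{app:hurdles}

Arrange the endpoints of the arcs of all bad components in their cyclic order. A \emph{hurdle} is a bad component whose
endpoints are consecutive in this order. It is \emph{simple} if erasing it turns no other component into a hurdle. Let
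$h$ be the number of hurdles, so that $h=0$ exactly when there are no bad components. Let $f=1$ if $h$ is odd and no
hurdle is simple, and $f=0$ otherwise. If the gaps and arcs form $c$ cycles, then~\cite{HP,KST}
\begin{equation}\label{eq:HP}
d(\pi)=n+1-c+h+f.
\end{equation}
To \emph{cut} a hurdle is to reverse the segment between the gaps at the two ends of one of its arcs. To \emph{merge} two
hurdles is to reverse the segment between a gap touched by one and a gap touched by the other. We use the following
results of~\cite{HP,KST}. Each move below decreases the distance by one.
\begin{enumerate}
\item If $h$ is odd, cutting a simple hurdle leaves $h-1$ hurdles.
\item If $h\ge4$, and $h$ is even or $f=1$, then merging two hurdles that are not cyclically consecutive leaves exactly
the other $h-2$ hurdles and preserves $f$.
\item If $h=2$, or $h=3$ and $f=1$, then merging two hurdles leaves no hurdle or two hurdles, respectively.
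\end{enumerate}

We find the components by operation 2, and count the runs of each bad component in the cyclic order. Hurdles are the
components with one run. A hurdle fails to be simple exactly when the runs on its two sides belong to one component that
has exactly two runs. If move 1 applies, we perform it and recompute.

Suppose that now $h\ge4$. Choose one gap of each hurdle, and let $g_1<\cdots<g_h$ be their positions, where gap $g$
follows the element at position $g$. Let $r=\lfloor h/2\rfloor-1$. For $i=r,r-1,\ldots,1$, reverse the interval
$[g_{1+i}+1,\,g_{h+1-i}]$. These intervals are nested and are reversed from the inside out, so no gap moves before it is
used. The gap chosen as $g_1$ is outside all of them, and the gap chosen as $g_{r+2}$ is inside all of them. Hence each
reversal is an instance of move 2. At most three hurdles remain, and at most two applications of move 3 remove them.

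It remains to apply the first $k$ nested reversals at once. Their ends divide the outermost interval into a center and
pairs of blocks on its two sides. A pair contained in an odd number of the $k$ intervals has its two blocks reversed and
exchanged, and the other pairs keep their sides and orientation. The center is reversed if $k$ is odd. Prefix sums of the
block lengths give all new positions. \qed

\section{Proof of Lemma~\ref{lem:packed}}\label{app:packed}

For $w<\log^2n$, the ordinary linear-time implementations suffice. Otherwise, let $q=\Theta(w/\log n)$ be the number of
records per word, and let $\tau=\log^2n\log\log n/w$. We consider $N=\Oh(n)$ records and omit additive
$\log^{\Oh(1)}n$ terms, which the claimed bound dominates.

Addition and comparison act on all records in a word in $\Oh(1)$ time. Multiplication, division, integer square roots and
finding a set bit take $\Oh(\log n)$ time per word, one bit at a time. A segmented scan takes $\Oh(\log q)$ time per word,
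by doubling within a word and passing a carry between words. Two sorted words can be merged in $\Oh(\log q)$
time~\cite{AH}, so mergesort on $\Oh(\log n)$-bit keys takes $\Oh(\tau N)$ time. To read or write at given addresses, we
sort the requests together with the cells, scan, and sort back.

For range minima, sort the ends of the queries together with the array entries. For every $j\le\lceil\log N\rceil$,
compute prefix and suffix minima within aligned blocks of $2^j$ entries. A query with distinct ends keeps the values from
the level at which its ends lie in sibling blocks. These $\Oh(\log N)$ scans take $\Oh(\tau N)$ time.

For list ranking, deterministic coin tossing~\cite{CV86} selects a constant fraction of the items, no two of them
consecutive, using $\Oh(\log^*N)$ of the operations above. We splice them out and recurse. The total time is
$\Oh(\tau N\log^*N)$.

For spanning forests we use phases of Bor\r{u}vka steps, following the idea of~\cite{MR}. In a Bor\r{u}vka step, each
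vertex picks its non-loop edge of smallest index, and the resulting trees are contracted using Euler tours. Suppose that
at most $N/b$ non-isolated vertices remain. Initially, $\Oh(1)$ such steps ensure this with $b=4$. Remove loops and
parallel edges, and let each vertex select $\lceil\sqrt b\,\rceil$ incident edges, or all of them if it has fewer.
Perform $\lceil\log b\rceil$ Bor\r{u}vka steps on the $\Oh(N/\sqrt b)$ selected edges, and then relabel the other edges.
Each contracted class has at least $b$ vertices or is a component of the selected graph. Such a component with at most
$\sqrt b$ vertices is a component of the whole graph, since its vertices selected all their edges. So at most $N/b^{3/2}$
non-isolated vertices remain. There are $\Oh(\log\log N)$ phases, each taking $\Oh(\tau N\log^*N)$ time.

Every elementary step thus takes $\Oh(\tau n\log^*n\log\log n)=\Oh(n\log^{2+\eps}n/w)$ time. \qed

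\end{document}
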